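\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Even threshold solutions: a short proof]{A short proof of the classification of even threshold solutions to the nonlinear Schr\"odinger equation with delta potential}
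\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson and Inui classified the even solutions of the focusing mass-supercritical Schr\"odinger equation on the line, with a repulsive delta potential, that have the mass and energy of a high-frequency ground state. We give a short proof of their result. It uses no approximate solutions, no modulation parameters and no profile decomposition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $\gamma<0$ and $p>5$. This paper concerns the Cauchy problem
\begin{align}
\label{NLS}
\tag{$\delta$NLS}
	i\partial_t u+\Delta_\gamma u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R).
\end{align}
The operator $\Delta_\gamma=\partial_x^2+\gamma\delta$ is the self-adjoint realization of $\partial_x^2$ on the functions $f\in H^1(\R)\cap H^2(\R\setminus\{0\})$ with $f'(0+)-f'(0-)=-\gamma f(0)$. The flow preserves
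\begin{align*}
	M(f):=\|f\|_{L^2}^2,\qquad
	E(f):=\frac12\|f'\|_{L^2}^2-\frac{\gamma}{2}|f(0)|^2-\frac{1}{p+1}\|f\|_{L^{p+1}}^{p+1}.
\end{align*}
Throughout, a frequency $\omega>\gamma^2/4$ is fixed. The action and the virial functional are
\begin{align*}
	S(f):=E(f)+\frac{\omega}{2}M(f),\qquad
	K(f):=\|f'\|_{L^2}^2-\frac{\gamma}{2}|f(0)|^2-\frac{p-1}{2(p+1)}\|f\|_{L^{p+1}}^{p+1}.
\end{align*}
The ground state
\begin{align}
\label{eq:Q}
	Q(x):=\left[\frac{(p+1)\omega}{2}\sech^2\left(\frac{(p-1)\sqrt\omega}{2}|x|+\tanh^{-1}\frac{\gamma}{2\sqrt\omega}\right)\right]^{\frac1{p-1}}
\end{align}
solves $(\omega-\Delta_\gamma)Q=Q^p$, so $e^{i\omega t}Q$ is a standing wave of \eqref{NLS}.

A solution \emph{scatters} forward in time if $u(t)-e^{it\Delta_\gamma}u_+\to0$ in $H^1$ as $t\to\infty$ for some $u_+\in H^1$. It \emph{blows up} forward in time if its forward lifespan is finite. Ikeda and Inui \cite{IkIn17} showed that even solutions with $S(u_0)<S(Q)$ scatter when $K(u_0)>0$, and blow up or become unbounded in $H^1$ when $K(u_0)<0$. The dynamics at the level of $Q$ was determined by Gustafson and Inui \cite[Theorems 1.5 and 1.6]{GuIn22}. Our purpose is to give a simpler proof of their two theorems, which read as follows.

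\begin{theorem}[Special solutions]
\label{thm:special}
There are even solutions $U^+$ and $U^-$ of \eqref{NLS}, defined at least for $t\geq0$, with the following properties.
\begin{enumerate}
\item Both have the mass and the energy of $Q$, and $\|U^\pm(t)-e^{i\omega t}Q\|_{H^1}\lesssim e^{-ct}$ for $t\geq0$, with some $c>0$.
\item $K(U^+(0))<0$, and $U^+$ blows up backward in time.
\item $K(U^-(0))>0$, and $U^-$ scatters backward in time.
\end{enumerate}
\end{theorem}

\begin{theorem}[Classification]
\label{thm:class}
Let $u$ be the solution of \eqref{NLS} with even data $u_0\in H^1(\R)$ such that
\begin{align}
\label{ME}
\tag{ME}
	M(u_0)=M(Q),\qquad E(u_0)=E(Q).
\end{align}
\begin{enumerate}
\item If $K(u_0)>0$, then $u$ scatters in both time directions or equals $U^-$ up to symmetry.
\item If $K(u_0)=0$, then $u$ equals $e^{i\omega t}Q$ up to symmetry.
\item If $K(u_0)<0$ and $xu_0\in L^2$, then $u$ blows up in both time directions or equals $U^+$ up to symmetry.
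\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The symmetries are phase rotation, time translation and the time reversal $u(t)\mapsto\overline{u(-t)}$.
\item We use \eqref{ME} only through its consequence $S(u_0)=S(Q)$.
\item The theorem of Ikeda and Inui is not an input. Its scattering half, for even data and $\omega>\gamma^2/4$, is reproved in Proposition \ref{prop:pos}.
\end{enumerate}
\end{remark}

\subsection{Background and idea of proof}

Classifications of this kind begin with Duyckaerts and Merle \cite{DuMe09} and Duyckaerts and Roudenko \cite{DuRo10}; see Campos, Farah and Roudenko \cite{CFR22} for general dimensions and powers. For \eqref{NLS}, the threshold without symmetry was studied in \cite{ArIn22}, and the even threshold at low frequencies in \cite{GuIn24}. Analogous results for inverse-square potentials are in \cite{YZZ22,YZZ26,BCMS26}. As far as we know, the only earlier proof of Theorems \ref{thm:special} and \ref{thm:class} is that of \cite{GuIn22}, which follows \cite{DuRo10,CFR22}.

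We keep the outline of \cite{DuRo10}. A virial estimate shows that an exceptional solution converges exponentially to the standing wave, and the solutions with this behavior are then identified. The simplifications are the following.

\emph{Special solutions.} In \cite{GuIn22} these are built from approximate solutions of high order. This requires smoothness and pointwise decay of eigenfunctions away from the origin, and uniqueness needs a separate bootstrap. We get existence and uniqueness from one Lyapunov--Perron fixed point. This method was applied to threshold problems by Yang, Zeng and Zhang \cite{YZZ22,YZZ26}; see also \cite{NaSc12}. Because $H^1(\R)$ is an algebra, we need no dispersive estimate for the linearized flow. A bound on its growth suffices, and we read it off from the conserved Hessian of the action, as in \cite{Wei85,LiZe22}.

\emph{Virial and Nehari functionals.} The comparison of these two functionals is the new difficulty met in \cite{GuIn22}, where a two-parameter family of minimization problems is used. We obtain it from the concavity of the action along a single scaling curve. This curve goes back to Berestycki and Cazenave \cite{BeCa81}.

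\emph{Convergence.} We never differentiate a modulation parameter. It is enough to know that the solution is close to the ground state once in each unit time interval.

\emph{Compactness.} For this step \cite{GuIn22} refers to the profile decomposition argument of \cite{IkIn17}. We give a full proof within the scheme of Kenig and Merle \cite{KeMe06}, but we remove a single bubble, as in the induction on energy of Bourgain \cite{Bou99} and Nakanishi \cite{Nak99}. In the norm $L^4_tL^\infty_x$, all the necessary perturbation theory follows from one homogeneous Strichartz estimate.

\emph{Finite variance.} That $U^+$ has finite variance is proved in \cite{GuIn22} by the localized virial argument of \cite{GuIn22b}. We get it directly from Banica's inequality \cite{Ban04}, for $U^+$ and $U^-$ together. Convexity then determines the backward behavior of both.

Apart from textbook facts, we quote only the local theory, the variational characterization of $Q$, the virial identities, and scattering below the ground state for the equation \emph{without} potential. No result of \cite{GuIn22} is used.

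Section \ref{sec:pre} contains the variational, dispersive and spectral preliminaries. The special solutions are constructed in Section \ref{sec:special}. Convergence to the ground state is proved in Section \ref{sec:conv}. In Section \ref{sec:unique} we prove uniqueness and deduce the two theorems.

\subsection{Notations}

Let $\cH$ be the space of even complex-valued functions in $H^1(\R)$. We view it as a real Hilbert space with
\begin{align*}
	(f,g):=\re\int_\R(f'\overline{g'}+\omega f\overline g)\,dx-\gamma\re f(0)\overline{g(0)},\qquad \|f\|^2:=(f,f).
\end{align*}
This norm is equivalent to the $H^1$ norm, and distances refer to it. The equation for $Q$ says that $(Q,f)=\re\int Q^pf\,dx$. We write $f_1=\re f$, $f_2=\im f$, and
\begin{align*}
	N(f):=|f|^{p-1}f,\qquad P(f):=\|f\|_{L^{p+1}}^{p+1},\qquad I(f):=\|f\|^2-P(f).
\end{align*}
Thus $I$ is the Nehari functional, $S(f)=\frac12\|f\|^2-\frac1{p+1}P(f)$, and $P(Q)=\|Q\|^2$. We put $r:=S(Q)$ and
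\begin{gather*}
	\cO:=\{e^{i\theta}Q:\theta\in\R\},\qquad \cT:=\{f\in\cH:S(f)=r\},\\
	\cW:=\{f\in\cH:S(f)\leq r,\ \|f\|\leq\|Q\|\}.
\end{gather*}
A \emph{solution in} a set is a solution of \eqref{NLS} with values in that set. The symbols $S_0,I_0,K_0,Q_0$ denote $S,I,K,Q$ with $\gamma$ replaced by $0$. Finally, $X(t_0,t_1):=L^4((t_0,t_1);L^\infty(\R))$ and $X:=X(0,\infty)$.

\section{Preliminaries}
\label{sec:pre}

\subsection{Known results}

The group $e^{it\Delta_\gamma}$ acts isometrically on $\cH$, and $N$ is Lipschitz on bounded subsets of $\cH$. Each $u_0\in\cH$ generates a unique maximal solution, which is continuous in $\cH$ and $C^1$ in $H^{-1}$. It depends continuously on $u_0$, conserves $M$ and $E$, and can be continued as long as it is bounded in $\cH$ \cite{FOO08}. The same holds in $H^1(\R)$ when $\gamma=0$.

\begin{proposition}[\cite{FuJe08}; see also \cite{LFFKS08}]
\label{prop:nehari}
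If $f\in\cH\setminus\{0\}$ and $I(f)=0$, then $S(f)\geq r$, with equality only for $f\in\cO$.
\end{proposition}

The classical counterpart for $\gamma=0$ is that $S_0(f)\geq S_0(Q_0)$ whenever $f\in H^1(\R)\setminus\{0\}$ and $I_0(f)=0$; see \cite[Chapter 8]{Caz03}.

\begin{theorem}[\cite{FXC11,AkNa13}]
\label{thm:free}
If $f\in H^1(\R)$, $S_0(f)<S_0(Q_0)$ and $K_0(f)>0$, then the solution of $i\partial_tv+\partial_x^2v+N(v)=0$ with $v(0)=f$ is global, and $v(t)-e^{it\partial_x^2}v_+\to0$ in $H^1$ as $t\to\infty$ for some $v_+\in H^1(\R)$.
\end{theorem}

\subsection{Variational argument}

By the definitions,
\begin{align}
\label{eq:S}
	S(f)=\frac{p-1}{2(p+1)}\|f\|^2+\frac{I(f)}{p+1}=\frac{p-1}{2(p+1)}P(f)+\frac{I(f)}{2}.
\end{align}
Comparing with $f=Q$, we find
\begin{align}
\label{eq:I}
	I(f)=\frac{p-1}{2}\big(\|Q\|^2-\|f\|^2\big)=\frac{p-1}{p+1}\big(\|Q\|^2-P(f)\big)\qquad\text{for }f\in\cT.
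\end{align}
On each half-line $Q$ is a translate of $Q_0$. Hence $P(Q)<2P(Q_0)$, which by \eqref{eq:S} means
\begin{align}
\label{eq:two}
	r<2S_0(Q_0).
\end{align}
Every $f\in\cH\setminus\{0\}$ has a positive multiple on which $I$ vanishes. Proposition \ref{prop:nehari}, applied to that multiple, gives the sharp Sobolev inequality
\begin{align}
\label{eq:sob}
	P(f)\leq\|Q\|^{1-p}\|f\|^{p+1}\qquad\text{for }f\in\cH.
\end{align}
In particular,
\begin{align}
\label{eq:well}
	\|f\|\leq\|Q\|\quad\Longrightarrow\quad I(f)\geq0\quad\text{and}\quad S(f)\geq\frac{p-1}{2(p+1)}\|f\|^2.
\end{align}
If $S(f)\leq r$ and $\|f\|=\|Q\|$, then \eqref{eq:S} and \eqref{eq:well} force $I(f)=0$, so $f\in\cO$. Since $\cO$ is invariant under the flow, any other solution with $S\leq r$ stays on one side of the sphere $\|f\|=\|Q\|$. Consequently $\cW$ is invariant, solutions in $\cW$ are global, and the sign of $I$ is constant along each solution in $\cT$.

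\begin{proposition}
\label{prop:KI}
Let $f\in\cH\setminus\{0\}$ and $S(f)\leq r$. Then $K(f)$ and $I(f)$ have the same sign, and they vanish exactly when $f\in\cO$. If $\|f\|^2\leq\Theta P(f)$, then $|I(f)|\leq C_\Theta|K(f)|$.
\end{proposition}

\begin{proof}
Put $k:=(p-1)/4>1$ and $f_s(x):=s^{1/4}f(s^{1/2}x)$ for $s>0$. Then
\begin{align}
\label{eq:scale}
	q(s):=\|f_s\|^2=s\|f'\|_{L^2}^2-\gamma s^{1/2}|f(0)|^2+\omega M(f),\qquad P(f_s)=s^kP(f),
\end{align}
and $\partial_sS(f_s)|_{s=1}=K(f)/2$. The function $q$ is increasing and concave, and $q(s)/s$ is decreasing. Choose $s$ with $q(s)=s^kP(f)$, that is, $I(f_s)=0$. Proposition \ref{prop:nehari} and the concavity of $q$ give
\begin{align}
\label{eq:concave}
	0\leq S(f_s)-S(f)\leq\frac{s-1}{2}K(f)-\frac{P(f)}{p+1}\big(s^k-1-k(s-1)\big).
\end{align}
Moreover, $q(1)$ lies between $q(s)/s$ and $q(s)$. Therefore
\begin{align}
\label{eq:between}
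	I(f)/P(f)\ \text{ lies between }\ s^{k-1}-1\ \text{ and }\ s^k-1.
\end{align}

If $s\neq1$, then \eqref{eq:concave} and \eqref{eq:between} show that $K(f)$ and $I(f)$ are nonzero and have the sign of $s-1$. If $s=1$, then $I(f)=0$ and $f\in\cO$. On $\cO$ we have $I=K=0$, because $S'(Q)=0$ and $s\mapsto Q_s$ is a smooth curve in $\cH$.

If $\|f\|^2\leq\Theta P(f)$, then $s\leq\max\{1,\Theta^{1/(k-1)}\}$ by \eqref{eq:between}. In this range $s^k-1-k(s-1)\gtrsim(s-1)^2$ and $|s^k-1|\lesssim|s-1|$. Hence $|I(f)|\lesssim P(f)|s-1|\lesssim|K(f)|$.
\end{proof}

\begin{remark}
\label{rmk:free}
The same proof with $\gamma=0$ shows that $K_0(f)>0$ whenever $f\in H^1(\R)\setminus\{0\}$, $S_0(f)<S_0(Q_0)$ and $I_0(f)\geq0$.
\end{remark}

\subsection{Virial identities}

Let $u$ be a solution and $\phi$ a bounded real Lipschitz function. Testing the equation against $\phi u$ gives
\begin{align}
\label{eq:flux}
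	\frac{d}{dt}\int_\R\phi|u|^2dx=2\im\int_\R\phi'\,\overline u\,\partial_xu\,dx.
\end{align}
We recall two identities for the second derivative. If $xu_0\in L^2$, then $J(t):=\|xu(t)\|_{L^2}^2$ is $C^2$ on the whole lifespan, and
\begin{align}
\label{eq:virial}
	J'=4\im\int_\R x\,\overline u\,\partial_xu\,dx,\qquad J''=8K(u);
\end{align}
see \cite{LFFKS08}. Next, fix an even real $\varphi\in C_c^\infty(\R)$ with $\varphi(x)=x^2$ for $|x|\leq1$. For $R\geq1$ and any solution, $J_R(t):=\int R^2\varphi(x/R)|u(t)|^2dx$ satisfies
\begin{align}
\label{eq:locvirial}
	J_R''=8K(u)+A_R(u),
\end{align}
where
\begin{align*}
	A_R(f):=\int_{|x|\geq R}\Big\{\big(\varphi''(\tfrac xR)-2\big)\Big(4|f'|^2-\frac{2(p-1)}{p+1}|f|^{p+1}\Big)-\frac{\varphi^{(4)}(\frac xR)}{R^2}|f|^2\Big\}dx;
\end{align*}
see \cite[Lemma 4.1]{BaVi16} and \cite[Section 3]{IkIn17}. Applying \eqref{eq:locvirial} to the standing wave shows that $A_R=0$ on $\cO$.

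The first part of the next lemma is the argument of Banica \cite{Ban04}, in the form used in \cite{DuRo10,GuIn22}.

\begin{lemma}
\label{lem:banica}
If $f\in\cT$, and $\phi$ is even, real and locally Lipschitz with $\phi'f\in L^2$, then
\begin{align}
\label{eq:banica}
	\Big|\im\int_\R\phi'\,\overline f\,f'\,dx\Big|\lesssim|I(f)|\,\|\phi'f\|_{L^2}.
\end{align}
If $u$ is a solution in $\cT$ and $\psi_R(x):=\min\{|x|,R\}$, then, uniformly in $R>0$,
\begin{align}
\label{eq:variance}
	\Big|\frac{d}{dt}\|\psi_Ru(t)\|_{L^2}\Big|\lesssim|I(u(t))|.
\end{align}
\end{lemma}

\begin{proof}
Put $y:=P(f)/\|Q\|^2$. For every $\lambda\in\R$, \eqref{eq:sob} applied to $e^{i\lambda\phi}f$ reads
\begin{align*}
	\lambda^2\|\phi'f\|_{L^2}^2+2\lambda\im\int_\R\phi'\,\overline f\,f'\,dx+D\geq0,\qquad D:=\|f\|^2-\|Q\|^2y^{\frac2{p+1}}.
\end{align*}
By \eqref{eq:I},
\begin{align*}
	D=\|Q\|^2\Big(1+\frac{2}{p+1}(y-1)-y^{\frac2{p+1}}\Big)\lesssim(y-1)^2\lesssim I(f)^2.
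\end{align*}
The discriminant in $\lambda$ is nonpositive, which gives \eqref{eq:banica}. For \eqref{eq:variance}, take $\phi=\psi_R^2$ in \eqref{eq:flux} and \eqref{eq:banica}, note that $|\phi'|\leq2\psi_R$, and divide by $\|\psi_Ru\|_{L^2}>0$.
\end{proof}

\subsection{Strichartz estimates}

Let $f\in L^2$ be even and put $F(t):=e^{it\partial_x^2}(\mathbf 1_{x>0}f)$. The method of images gives the known formula (compare \cite{HMZ07})
\begin{align*}
	e^{it\Delta_\gamma}f(x)=F(t,x)+F(t,-x)+\gamma\int_0^\infty e^{\gamma y/2}F(t,-|x|-y)\,dy.
\end{align*}
Indeed, suppose first that $f\in C_c^\infty(\R\setminus\{0\})$. The right side $w$ is even, solves the free equation for $x\neq0$, and equals $f$ at $t=0$. An integration by parts in $y$ shows that $2\partial_xw(t,0+)=-\gamma w(t,0)$. This proves the formula for such $f$, and the general case follows by density. Together with the free Strichartz estimate \cite{Caz03}, it yields
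\begin{align}
\label{eq:str}
	\|e^{it\Delta_\gamma}f\|_X\leq4\|e^{it\partial_x^2}(\mathbf 1_{x>0}f)\|_X\lesssim\|f\|_{L^2}.
\end{align}
By Minkowski's inequality, the Duhamel integral therefore maps even functions in $L^1_tL^2_x$ boundedly into $L^4_tL^\infty_x$.

\begin{lemma}
\label{lem:pert}
There are constants $\eta,C_0>0$, and $\varepsilon(L)>0$ for each $L\geq0$, such that the following hold for all solutions $u,\tilde u$ in $\cW$.
\begin{enumerate}
\item If $\|u\|_X<\infty$, then $u$ scatters forward in time.
\item If $\|u(t)\|_{L^\infty}\leq\eta$ for $t_0<t<t_1\leq\infty$, then $\|u\|_{X(t_0,t_1)}\leq C_0$.
\item If $\|\tilde u\|_X\leq L$ and $\|e^{it\Delta_\gamma}(u(0)-\tilde u(0))\|_X\leq\varepsilon(L)$, then $\|u\|_X\leq L+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that $p>5$ and that $\cW$ is bounded in $H^1$, hence in $L^2\cap L^\infty$.

(1) We have $\|N(u)\|\lesssim\|u\|_{L^\infty}^{p-1}\|u\|\lesssim\|u\|_{L^\infty}^4$, which is integrable in time. So $e^{-it\Delta_\gamma}u(t)$ converges in $\cH$.

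(2) Duhamel's formula gives $\|u\|_{X(t_0,t)}\leq C+C\eta^{p-5}\|u\|_{X(t_0,t)}^4$ for $t_0<t<t_1$. If $\eta$ is small, the claim follows by continuity in $t$.

(3) Put $w:=u-\tilde u$ and $y(t):=\|w\|_{X(0,t)}$. Placing one factor in $L^2$ and the others in $L^\infty$, we get
\begin{align*}
	\|N(u)-N(\tilde u)\|_{L^2}
	&\lesssim\big(\|u\|_{L^\infty}+\|\tilde u\|_{L^\infty}\big)^{p-2}\|w\|_{L^\infty}\\
	&\lesssim\|\tilde u\|_{L^\infty}^3\|w\|_{L^\infty}+\|w\|_{L^\infty}^4.
\end{align*}
Hence, with $\varepsilon=\varepsilon(L)$,
\begin{align*}
	y(t)\leq\varepsilon+C\int_0^t\|\tilde u\|_{L^\infty}^3\|w\|_{L^\infty}\,d\tau+Cy(t)^4.
\end{align*}
Split $[0,\infty)$ into intervals $[t_{j-1},t_j)$ with $C\|\tilde u\|_{X(t_{j-1},t_j)}^3\leq1/2$. Their number is bounded in terms of $L$. On the $j$-th interval, H\"older's inequality gives
\begin{align*}
	y(t)\leq2\big(\varepsilon+CL^3y(t_{j-1})\big)+2Cy(t)^4.
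\end{align*}
By continuity, $y(t_j)\leq4(\varepsilon+CL^3y(t_{j-1}))$, provided $\varepsilon$ and $y(t_{j-1})$ are small in terms of $L$. Since $y(0)=0$, induction on $j$ gives $\|w\|_X\leq1$ if $\varepsilon$ is small enough.
\end{proof}

\subsection{The linearized operator}

Define
\begin{align*}
	L^+:=\omega-\Delta_\gamma-pQ^{p-1},\qquad L^-:=\omega-\Delta_\gamma-Q^{p-1},\qquad \cL f:=-L^-f_2+iL^+f_1,
\end{align*}
as maps from $H^1$ to $H^{-1}$. The Hessian of $S$ at $Q$ is
\begin{align*}
	B(f,g):=\langle L^+f_1,g_1\rangle+\langle L^-f_2,g_2\rangle=(f,g)-\int_\R Q^{p-1}(pf_1g_1+f_2g_2)\,dx.
\end{align*}
Note that $L^-Q=0$, so $B(iQ,\cdot)=0$, and that $B(Q,f)=(1-p)(Q,f)$.

The next two lemmas are known in substance; see \cite{FuJe08,LFFKS08} for the first and \cite{CGNT07} for the minimization used in the second. We include short proofs.

\begin{lemma}[Coercivity]
\label{lem:coer}
If $f\in\cH$ and $(f,Q)=0$, then $B(f,f)\gtrsim\dist(f,\R iQ)^2$.
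\end{lemma}

\begin{proof}
Subtracting a multiple of $iQ$, we may assume $(f_1,Q)=(f_2,Q)=0$. It is then enough to show that
\begin{align*}
	\nu:=\sup\Big\{p\int_\R Q^{p-1}g^2dx: g\in\cH\text{ real},\ (g,Q)=0,\ \|g\|=1\Big\}<1.
\end{align*}
The integral is continuous along weakly convergent sequences, so the supremum is attained at some $g$. Expanding \eqref{eq:sob} for $Q+\varepsilon g$ to second order in $\varepsilon$ gives $\nu\leq1$.

Suppose $\nu=1$. Then $B(g,h)=0$ for all real $h\in\cH$ orthogonal to $Q$, and also for $h=Q$. So $L^+g=0$. On $(0,\infty)$, the functions $g$ and $Q'$ solve the same linear ODE. Their Wronskian is constant and integrable, hence zero, and so $g$ is a nonzero multiple of $Q'$ there. Thus both $Q$ and $Q'$ satisfy the boundary condition $2h'(0+)=-\gamma h(0+)$. It follows that $QQ''-(Q')^2$ vanishes at $0+$. This is impossible, since $(\log Q)''(0+)<0$ by \eqref{eq:Q}.
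\end{proof}

\begin{lemma}[Eigenfunction]
\label{lem:eigen}
There are $e_\omega>0$ and $\cY\in\cH$ with $\cL\cY=e_\omega\cY$, $B(\cY_1,\cY_1)<0$ and $(\cY,Q)>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of real $f\in\cH$ with $\int fQ\,dx=0$. By Lemma \ref{lem:coer} and the Lax--Milgram theorem, each $f\in Z$ determines a unique real $f^\sharp\in\cH$ with $L^-f^\sharp=f$ and $(f^\sharp,Q)=0$. The formula $|f|_*^2:=\langle L^-f^\sharp,f^\sharp\rangle=\int ff^\sharp dx$ defines a continuous Hilbertian norm on $Z$, and
\begin{align*}
	\|f\|_{L^2}^2=\langle L^-f^\sharp,f\rangle\lesssim|f|_*\|f\|.
\end{align*}
Consider $m:=\inf\{B(f,f):f\in Z,\ |f|_*\leq1\}$. The function $\dot Q:=\partial_sQ_s|_{s=1}$ lies in $Z$, because the scaling \eqref{eq:scale} preserves the mass. Since $S'(Q)=0$, \eqref{eq:scale} also gives $B(\dot Q,\dot Q)=\partial_s^2S(Q_s)|_{s=1}<0$. Hence $m<0$.

On the constraint set, $B(f,f)\geq\|f\|^2-C\|f\|$. This set is weakly closed and $B(f,f)$ is weakly lower semicontinuous, so there is a minimizer $f$, and $|f|_*=1$. It satisfies $L^+f=mf^\sharp+\beta Q$ for some $\beta\in\R$. Set
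\begin{align*}
	e_\omega:=\sqrt{-m},\qquad \cY:=f+\frac{i}{e_\omega}(mf^\sharp+\beta Q).
\end{align*}
Then $L^+\cY_1=e_\omega\cY_2$ and $L^-\cY_2=-e_\omega\cY_1$, as required. Since $B(\cY_1,\cY_1)=m<0$, Lemma \ref{lem:coer} shows that $(\cY,Q)=(\cY_1,Q)\neq0$. We replace $\cY$ by $-\cY$ if necessary.
\end{proof}

The operator $\cL$, with domain $\{f\in\cH:\cL f\in\cH\}$, is a bounded perturbation of the skew-adjoint operator $i(\omega-\Delta_\gamma)$ on $\cH$. So it generates a group $e^{-t\cL}$ on $\cH$. On the domain, $B(\cL f,g)=\im\int\cL g\,\overline{\cL f}\,dx$ is antisymmetric, and therefore the group preserves $B$. It fixes $iQ$, and
\begin{align*}
	e^{-t\cL}\cY=e^{-e_\omega t}\cY,\qquad e^{-t\cL}\overline\cY=e^{e_\omega t}\overline\cY.
\end{align*}
It follows that $B(\cY,\cY)=B(\overline\cY,\overline\cY)=0$ and $B(\cY,\overline\cY)=2B(\cY_1,\cY_1)<0$. We define the stable coordinate
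\begin{align*}
	\alpha(f):=B(f,\overline\cY)/B(\cY,\overline\cY).
\end{align*}
It satisfies $\alpha(\cY)=1$ and $\alpha(e^{-t\cL}f)=e^{-e_\omega t}\alpha(f)$.

\begin{lemma}[Backward growth]
\label{lem:growth}
If $\alpha(f)=0$, then $\|e^{t\cL}f\|\lesssim(1+t)\|f\|$ for $t\geq0$.
\end{lemma}

\begin{proof}
The bound holds for $\overline\cY$. Subtracting a multiple of $\overline\cY$, we may assume that $B(f,\cY)=B(f,\overline\cY)=0$. Then $z:=e^{t\cL}f$ satisfies the same two conditions, and so $B(z,\cY_1)=0$. Choose $\lambda\in\R$ with $(z+\lambda\cY_1,Q)=0$. By Lemma \ref{lem:coer},
\begin{align*}
	B(f,f)=B(z,z)=B(z+\lambda\cY_1,z+\lambda\cY_1)+\lambda^2|B(\cY_1,\cY_1)|\gtrsim\dist(z,\R iQ)^2.
\end{align*}
For $0\leq\tau\leq1$, the operators $e^{\tau\cL}-1$ are uniformly bounded and annihilate $iQ$. Hence $\|e^{(t+\tau)\cL}f-e^{t\cL}f\|\lesssim\|f\|$ for all $t\geq0$. Summing over steps of length at most one proves the lemma.
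\end{proof}

\section{Construction of the special solutions}
\label{sec:special}

The function $u=e^{i\omega t}(Q+v)$ solves \eqref{NLS} if and only if
\begin{align}
\label{eq:v}
	\partial_tv+\cL v=i\cR(v),\qquad \cR(v):=N(Q+v)-Q^p-Q^{p-1}(pv_1+iv_2).
\end{align}
The map $z\mapsto|z|^{p-1}z$ is $C^3$, and $H^1(\R)$ is an algebra contained in $L^\infty$. Hence Taylor's formula gives
\begin{align}
\label{eq:R}
	\|\cR(v)-\cR(w)\|\lesssim(\|v\|+\|w\|)\|v-w\|\qquad\text{for }\|v\|,\|w\|\leq1.
\end{align}
Let $\cE_\kappa$ be the space of $v\in C([0,\infty);\cH)$ with $\|v\|_{\cE_\kappa}:=\sup_{t\geq0}e^{\kappa t}\|v(t)\|<\infty$.

\begin{proposition}
\label{prop:stable}
Let $0<\kappa<e_\omega$. There are $\rho,a_0>0$ such that, for each real $a$ with $|a|\leq a_0$, equation \eqref{eq:v} has exactly one solution $v^a$ with
\begin{align*}
	\|v^a\|_{\cE_\kappa}\leq\rho,\qquad \alpha(v^a(0))=a.
\end{align*}
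We have $v^0=0$. If $a\neq0$, then $I(Q+v^a(0))$ is nonzero and has the sign of $-a$.
\end{proposition}

\begin{proof}
For $F\in\cE_\kappa$, put $F^\perp:=F-\alpha(F)\cY$ and
\begin{align*}
	\Gamma F(t):=\int_0^te^{-e_\omega(t-\tau)}\alpha(F(\tau))\cY\,d\tau-\int_t^\infty e^{(\tau-t)\cL}F^\perp(\tau)\,d\tau.
\end{align*}
By Lemma \ref{lem:growth} and $0<\kappa<e_\omega$, the operator $\Gamma$ is bounded on $\cE_\kappa$. The function $v=ae^{-e_\omega t}\cY+\Gamma F$ solves $\partial_tv+\cL v=F$ with $\alpha(v(0))=a$. It is the only such function in $\cE_\kappa$. Indeed, the difference $w$ of two of them solves the homogeneous equation and has $\alpha(w(t))=0$, so
\begin{align*}
	\|w(0)\|=\|e^{t\cL}w(t)\|\lesssim(1+t)e^{-\kappa t}\to0\qquad\text{as }t\to\infty.
\end{align*}
The solutions we seek are therefore exactly the fixed points of
\begin{align*}
	v\mapsto ae^{-e_\omega t}\cY+\Gamma(i\cR(v))
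\end{align*}
in the closed ball of radius $\rho$ in $\cE_\kappa$. By \eqref{eq:R}, this map is a contraction of the ball if $\rho$ is small and $a_0$ is small relative to $\rho$. The fixed point satisfies $\|v^a\|_{\cE_\kappa}\lesssim|a|$, and hence $v^a(0)=a\cY+O(a^2)$ in $\cH$.

Since $v^a(t)\to0$, the conservation laws show that $Q+v^a(0)$ satisfies \eqref{ME}. So \eqref{eq:I} applies and gives
\begin{align*}
	I(Q+v^a(0))=-(p-1)(\cY,Q)\,a+O(a^2).
\end{align*}
The last assertion follows after decreasing $a_0$.
\end{proof}

We take $\kappa=e_\omega/2$, and define $U^\pm$ to be the maximal solutions with
\begin{align}
\label{eq:U}
	U^\pm(t)=e^{i\omega t}\big(Q+v^{\pm a_0}(t)\big)\qquad\text{for }t\geq0.
\end{align}
They satisfy part (1) of Theorem \ref{thm:special}. By Proposition \ref{prop:KI}, $K(U^+)<0<K(U^-)$ throughout their lifespans.

\section{Convergence of non-scattering solutions to the ground state}
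\label{sec:conv}

We say that a solution \emph{converges to the ground state} if there are $\theta\in\R$ and $c>0$ such that
\begin{align*}
	\|u(t)-e^{i\theta}e^{i\omega t}Q\|\lesssim e^{-ct}\qquad\text{for }t\geq0.
\end{align*}

\subsection{A criterion for convergence}

A set $\cC\subset\cH$ is called \emph{tight} if $\sup_{f\in\cC}\int_{|x|>R}|f|^2dx\to0$ as $R\to\infty$.

\begin{lemma}
\label{lem:dist}
If $\cC\subset\cT$ is tight, then $\dist(f,\cO)\leq C_\cC|I(f)|$ for all $f\in\cC$.
\end{lemma}

\begin{proof}
Suppose that $f_n\in\cC$ and $\dist(f_n,\cO)>n|I(f_n)|$. By \eqref{eq:I} we have $\dist(f_n,\cO)\lesssim1+|I(f_n)|$, so $I(f_n)\to0$. By \eqref{eq:I} again, $\|f_n\|^2$ and $P(f_n)$ both tend to $\|Q\|^2$. Tightness and Rellich's theorem give a subsequence that converges to some $f$, weakly in $\cH$ and strongly in $L^{p+1}$. Then $P(f)=\|Q\|^2$, and \eqref{eq:sob} gives $\|f\|\geq\|Q\|$. So the convergence is strong in $\cH$, and $f\in\cO$ by Proposition \ref{prop:nehari}.

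After rotating phases, $f_n=Q+v_n$ with $\|v_n\|=\dist(f_n,\cO)\to0$, and therefore $(v_n,iQ)=0$. By \eqref{eq:I},
\begin{align*}
	2(Q,v_n)=-\|v_n\|^2-\frac{2}{p-1}I(f_n)=o(\|v_n\|).
\end{align*}
Lemma \ref{lem:coer} now gives $B(v_n,v_n)\gtrsim\|v_n\|^2>0$ for large $n$. This contradicts
\begin{equation*}
	0=S(f_n)-S(Q)=\tfrac12B(v_n,v_n)+o(\|v_n\|^2).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{lem:criterion}
Let $u$ be a solution in $\cT$ on $[0,\infty)$ such that $\{u(t):t\geq0\}$ is tight and
\begin{align}
\label{eq:key}
	\int_t^\infty|I(u(\tau))|\,d\tau\leq C|I(u(t))|\qquad\text{for all }t\geq0.
\end{align}
Then $u$ converges to the ground state.
\end{lemma}

\begin{proof}
The left side $h(t)$ of \eqref{eq:key} satisfies $h\leq-Ch'$, so $h(t)\lesssim e^{-ct}$ with $c=1/C$. Choose $t_n\in[n,n+1]$ with $|I(u(t_n))|\leq h(n)$. By Lemma \ref{lem:dist}, there are $q_n\in\cO$ such that $\|e^{-i\omega t}u(t)-q_n\|\lesssim e^{-cn}$ at $t=t_n$. Since $e^{i\omega t}q_n$ is a solution and $N$ is Lipschitz on bounded sets, Gronwall's inequality extends this bound to $t\in[t_n,t_n+2]$ for all large $n$. Taking $t=t_{n+1}$, we get $\|q_{n+1}-q_n\|\lesssim e^{-cn}$. So $q_n$ converges exponentially fast to a point of $\cO$, and the claim follows.
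\end{proof}

\subsection{The case $K>0$}

\begin{proposition}
\label{prop:pos}
Let $u$ be a solution in $\cW$ that does not scatter forward in time. Then $S(u)=r$, and $u$ converges to the ground state.
\end{proposition}

For $0\leq\ell\leq r$, let $\Lambda(\ell)$ be the supremum of $\|u\|_X$ over all solutions in $\cW$ with $S(u)\leq\ell$. The function $\Lambda$ is nondecreasing, and $\Lambda(0)=0$ by \eqref{eq:well}. We set
\begin{gather*}
	\ell_*:=\sup\{\ell\in[0,r]:\Lambda(\ell)<\infty\},\\
	\cN:=\{u(0):u\text{ is a solution in }\cW,\ S(u)\leq\ell_*,\ \|u\|_X=\infty\}.
\end{gather*}
The set $\cN$ is invariant under the flow. The constants $\eta$, $C_0$ and $\varepsilon(L)$ below are those of Lemma \ref{lem:pert}.

\begin{lemma}
\label{lem:PS}
Let $u_n$ be solutions in $\cW$ with
\begin{align*}
	\limsup_{n\to\infty}S(u_n)\leq\ell_*,\qquad \|u_n(0)\|_{L^\infty}\geq\eta,\qquad \|u_n\|_X\to\infty,
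\end{align*}
where $\|u_n\|_X=\infty$ is allowed. Then a subsequence of $u_n(0)$ converges in $\cH$ to an element of $\cN$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Removal of one bubble.}
Choose $x_n\geq0$ with $|u_n(0,x_n)|\geq\eta$. Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $x_n$ is bounded, in which case we replace $x_n$ by $0$;
\item[(b)] $x_n\to\infty$.
\end{enumerate}
The sequences $u_n$ and $\partial_tu_n$ are bounded in $L^\infty_tH^1$ and $L^\infty_tH^{-1}$, respectively. So $u_n$ is bounded and uniformly equicontinuous on $\R^2$. Along a further subsequence, $u_n(t,x+x_n)\to v(t,x)$ locally uniformly on $\R^2$, and weakly in $H^1$ for each $t$. In both cases $v(0)\neq0$.

The limit $v\in L^\infty_tH^1$ is a distributional solution of \eqref{NLS} in case (a), and of the equation without potential in case (b). Since $N(v)\in L^\infty_tH^1$, Duhamel's formula shows that $v$ is continuous in $H^1$. So $v$ is the solution of that equation with data $v(0)$, and it obeys the conservation laws.

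Define the even functions
\begin{align*}
	b_n(t,x):=v(t,|x|-x_n),\qquad g_n:=u_n-b_n.
\end{align*}
In case (a), $b_n=v$. In case (b) we have $v(t,-x_n)\to0$, and hence $S(b_n(t))\to2S_0(v)$ and $I(b_n(t))\to2I_0(v(t))$. In both cases $\sigma:=\lim S(b_n(t))$ is independent of $t$, and $\lim\|b_n(t)\|$ exists and is positive. For fixed $t$, weak convergence and the Brezis--Lieb lemma \cite{BrLi83}, used on the half-line $x>0$, give
\begin{align*}
	\|u_n(t)\|^2=\|b_n(t)\|^2+\|g_n(t)\|^2+o(1),\qquad S(u_n)=\sigma+S(g_n(t))+o(1).
\end{align*}
The first relation shows that $\lim\|b_n(t)\|\leq\|Q\|$. Hence $\lim I(b_n(t))\geq0$ by \eqref{eq:sob}, and $\sigma>0$ by \eqref{eq:S}. It also shows that $\|g_n(t)\|<\|Q\|$ for large $n$. So the second relation and \eqref{eq:well} give
\begin{align}
\label{eq:gn}
	\frac{p-1}{2(p+1)}\|g_n(t)\|^2\leq S(g_n(t))\leq\ell_*-\sigma+o(1).
\end{align}
In particular, $0<\sigma\leq\ell_*$.

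\textbf{Step 2. The bubble does not scatter.}
Suppose that $v$ scatters forward in time for its own equation. We claim that
\begin{align}
\label{eq:small}
	\lim_{T\to\infty}\limsup_{n\to\infty}\|e^{it\Delta_\gamma}b_n(T)\|_X=0.
\end{align}
In case (a), with $v_+$ the scattering state, \eqref{eq:str} gives
\begin{align*}
	\|e^{it\Delta_\gamma}v(T)\|_X\leq\|e^{it\Delta_\gamma}v_+\|_{X(T,\infty)}+C\|v(T)-e^{iT\Delta_\gamma}v_+\|_{L^2}\to0.
\end{align*}
In case (b), the same argument gives $\|e^{it\partial_x^2}v(T)\|_X\to0$. Moreover, $\mathbf 1_{x>0}b_n(T)-v(T,\cdot-x_n)\to0$ in $L^2$ as $n\to\infty$. So by \eqref{eq:str} the upper limit in \eqref{eq:small} is at most $4\|e^{it\partial_x^2}v(T)\|_X$. This proves the claim.

Put $L:=\Lambda(\ell_*-\sigma/2)<\infty$, and fix $T$ for which the upper limit in \eqref{eq:small} is less than $\varepsilon(L)$. For large $n$, \eqref{eq:gn} shows that $g_n(T)\in\cW$, and that the solution with data $g_n(T)$ has $X$ norm at most $L$. Lemma \ref{lem:pert} (3) then gives $\|u_n\|_{X(T,\infty)}\leq L+1$. Since also $\|u_n\|_{X(0,T)}\lesssim T^{1/4}$, this contradicts $\|u_n\|_X\to\infty$.

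\textbf{Step 3. Conclusion.}
In case (b), we would have $I_0(v(0))\geq0$ and, by \eqref{eq:two}, $S_0(v)=\sigma/2\leq r/2<S_0(Q_0)$. Then $v$ would scatter by Remark \ref{rmk:free} and Theorem \ref{thm:free}. So case (a) holds, and $v$ is a solution in $\cW$ with $S(v)=\sigma\leq\ell_*$. By Step 2 and Lemma \ref{lem:pert} (1), $\|v\|_X=\infty$. Hence $v(0)\in\cN$, and $\sigma=\ell_*$ by the definition of $\ell_*$. Now \eqref{eq:gn} gives $g_n(0)\to0$ in $\cH$.
\end{proof}

\begin{lemma}
\label{lem:compact}
If $u(0)\in\cN$, then $\{u(t):t\geq0\}$ is precompact in $\cH$.
\end{lemma}

\begin{proof}
The set $\cN_\eta:=\{f\in\cN:\|f\|_{L^\infty}\geq\eta\}$ is compact by Lemma \ref{lem:PS}. By Lemma \ref{lem:pert} (2), every solution starting in $\cN$ has $L^\infty$ norm greater than $\eta$ at some time $\tau\geq1$. By continuous dependence and compactness, there is a $T$ such that we can take $\tau\leq T$ for all data in $\cN_\eta$. Thus $u$ enters $\cN_\eta$, and afterwards returns to it at intervals of length between $1$ and $T$. After the first visit, $u(t)$ lies in the image of the compact set $[0,T]\times\cN_\eta$ under the flow.
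\end{proof}

\begin{lemma}
\label{lem:rigid}
If $u(0)\in\cN$, then $S(u)=r$ and \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Let $\cC$ be the union of $\cO$ and the closure of $\{u(t):t\geq0\}$. This is a compact subset of $\cW$. It does not contain $0$, since $S(u)>0$ by \eqref{eq:well}. Hence $K\gtrsim I\geq0$ on $\cC$, by Proposition \ref{prop:KI}. We also have
\begin{align}
\label{eq:distI}
	\dist(u(t),\cO)\lesssim I(u(t))\qquad\text{for }t\geq0.
\end{align}
If $S(u)=r$, this is Lemma \ref{lem:dist}. If $S(u)<r$, then $I$ has no zero on the closure of the orbit, so $\inf_{t\geq0}I(u(t))>0$ and \eqref{eq:distI} is trivial.

The coefficients in $A_R$ are bounded uniformly in $R\geq1$. Therefore, for $f,g\in\cC$,
\begin{align*}
	|A_R(f)-A_R(g)|\lesssim\big(\|f\|_{H^1(|x|>R)}+\|g\|_{H^1(|x|>R)}\big)\|f-g\|.
\end{align*}
By compactness, the first factor tends to $0$ as $R\to\infty$, uniformly on $\cC$. Since $A_R=0$ on $\cO$, \eqref{eq:locvirial} and \eqref{eq:distI} allow us to fix $R$ so large that $J_R''\gtrsim I(u)$ on $[0,\infty)$. For this $R$, the right side of \eqref{eq:flux} with $\phi=R^2\varphi(\cdot/R)$ is a Lipschitz function on $\cC$ that vanishes on $\cO$. So $|J_R'|\lesssim I(u)$ by \eqref{eq:distI}. Integrating, we obtain
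\begin{align*}
	\int_t^{t'}I(u(\tau))\,d\tau\lesssim I(u(t))+I(u(t'))\qquad\text{for }0\leq t<t'.
\end{align*}
The right side is bounded, so $I(u)$ is integrable and tends to $0$ along a sequence of times. This excludes $S(u)<r$. Letting $t'\to\infty$ along the sequence gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
We first show that $\ell_*=r$. Otherwise, there are solutions $u_n$ in $\cW$ with $S(u_n)\leq\ell_*+1/n$ and $\|u_n\|_X\geq n$. By Lemma \ref{lem:pert} (2), for $n>C_0$ there is a first time $t_n\geq0$ with $\|u_n(t_n)\|_{L^\infty}\geq\eta$, and $\|u_n\|_{X(t_n,\infty)}\geq n-C_0$. Lemma \ref{lem:PS}, applied to $u_n(t_n+\cdot)$, produces an element of $\cN$. Its action is at most $\ell_*<r$, contrary to Lemma \ref{lem:rigid}.

Now let $u$ be as in the proposition. Then $\|u\|_X=\infty$ by Lemma \ref{lem:pert} (1), so $u(0)\in\cN$. By Lemmas \ref{lem:compact} and \ref{lem:rigid}, $S(u)=r$ and the hypotheses of Lemma \ref{lem:criterion} hold.
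\end{proof}

\subsection{The case $K<0$}

Here we follow the argument of \cite[Section 5]{DuRo10}.

\begin{proposition}
\label{prop:neg}
Let $u_0\in\cT$, $K(u_0)<0$ and $xu_0\in L^2$. If the solution $u$ exists for all $t\geq0$, then it converges to the ground state.
\end{proposition}

\begin{proof}
We have $I(u(t))<0$ for all $t$. So Proposition \ref{prop:KI} with $\Theta=1$ and \eqref{eq:virial} give $-J''\gtrsim|I(u)|$. A nonnegative concave function on $[0,\infty)$ is nondecreasing, and hence
\begin{align*}
	\int_t^\infty|I(u(\tau))|\,d\tau\lesssim J'(t).
\end{align*}
In particular $I(u)$ is integrable. Integrating \eqref{eq:variance} and letting $R\to\infty$, we see that $J$ is bounded on $[0,\infty)$. Thus $\{u(t):t\geq0\}$ is tight, and \eqref{eq:banica} with $\phi=x^2$ gives $J'\lesssim|I(u)|$. This proves \eqref{eq:key}, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Identification with the special solutions}
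\label{sec:unique}

\subsection{Uniqueness and finite variance}

\begin{proposition}
\label{prop:unique}
Let $u$ be a solution in $\cT$ that converges to the ground state. Up to a phase rotation and a time translation, $u=U^+$ if $K(u(0))<0$, and $u=U^-$ if $K(u(0))>0$.
\end{proposition}

\begin{proof}
Let $U$ be the one of $U^\pm$ along which $K$, and hence $I$, has the same sign as along $u$. After a phase rotation, we can write $u=e^{i\omega t}(Q+v)$ and $U=e^{i\omega t}(Q+w)$ with $v,w\in\cE_\kappa$ for some $\kappa\in(0,e_\omega)$. We apply Proposition \ref{prop:stable} with this $\kappa$.

Put $a(T):=\alpha(v(T))$. For large $T$ we have $|a(T)|\leq a_0$ and $\|v(T+\cdot)\|_{\cE_\kappa}\leq e^{-\kappa T}\|v\|_{\cE_\kappa}\leq\rho$. Hence $v(T+\cdot)=v^{a(T)}$. Since $I(u)\neq0$, the number $a(T)$ is nonzero and has the sign of $-I(u)$. The same holds for $w$ and $b(T):=\alpha(w(T))$.

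So for large $T$ the continuous functions $a$ and $b$ have the same strict sign, and both tend to $0$. By the intermediate value theorem, $a(T)=b(T')$ for some large $T$ and $T'$. Then $v(T+\cdot)=w(T'+\cdot)$, that is, $u(T+t)=e^{i\omega(T-T')}U(T'+t)$ for $t\geq0$. Uniqueness for the Cauchy problem extends this to the whole lifespan.
\end{proof}

\begin{lemma}
\label{lem:var}
If a solution $u$ in $\cT$ converges to the ground state, then
\begin{align*}
	\sup_{t\geq0}\|xu(t)\|_{L^2}<\infty.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:I}, $I(u(t))$ decays exponentially. Integrating \eqref{eq:variance} over $[t,\infty)$ gives
\begin{align*}
	\|\psi_Ru(t)\|_{L^2}\leq\|\psi_RQ\|_{L^2}+C\int_0^\infty|I(u(\tau))|\,d\tau.
\end{align*}
Since $xQ\in L^2$, we can let $R\to\infty$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $U^\pm$ be given by \eqref{eq:U}. Only their behavior in negative time remains to be determined. By Lemma \ref{lem:var}, both have finite variance, so \eqref{eq:virial} holds on their whole lifespans.

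For $U^+$, the function $J$ is nonnegative and strictly concave. No such function exists on all of $\R$, so $U^+$ blows up backward in time.

The solution $U^-$ lies in $\cW$, so it is global, and its variance $J$ is strictly convex. Suppose that $U^-$ does not scatter backward in time. Then $\overline{U^-(-t)}$ converges to the ground state by Proposition \ref{prop:pos}. Lemma \ref{lem:var}, applied in both time directions, shows that $J$ is bounded on $\R$. This is impossible for a strictly convex function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{ME}, $u_0\in\cT$. Part (2) is contained in Proposition \ref{prop:KI}.

For (1), Proposition \ref{prop:KI} and \eqref{eq:I} show that $u_0\in\cW$. If $u$ fails to scatter in some time direction, we may assume by time reversal that this is the forward direction. Then $u$ converges to the ground state by Proposition \ref{prop:pos}, and $u=U^-$ up to symmetry by Proposition \ref{prop:unique}.

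For (3), if $u$ does not blow up in both time directions, we may assume that it exists for all $t\geq0$. Then $u$ converges to the ground state by Proposition \ref{prop:neg}, and $u=U^+$ up to symmetry by Proposition \ref{prop:unique}.
\end{proof}

\end{document}
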